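# Fluctuations in the Number of Spin Components of the Large N Infinite Range Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the large $N$ infinite range spin glass on $V$ sites uses $k$ spin components, and $k$ is known to be asymptotic to a constant times $V^{2/5}$. We bound the sample-to-sample fluctuations of $k$. With overwhelming probability, $k$ lies within $V^{2/15+\epsilon}$ of its median, so it fluctuates much less than $\sqrt k$. The eigenvalues of the coupling matrix determine $k$ to within $V^{1/15+\epsilon}$. The effective number of components, defined from the correlation functions, fluctuates by at most $V^\epsilon$. The proof rests on a bound for the linear response of the self-consistent solution and a bound for its level density near zero energy.

## I. Introduction

Consider $V$ spins $\phi_i\in\mathbb R^N$ of length $\sqrt N$, with energy $\sum_{ij}H_{ij}\,\phi_i\cdot\phi_j$. The couplings form a real symmetric matrix drawn with weight $e^{-V\operatorname{Tr}H^2/4}$. Put $\rho_{ij}=\phi_i\cdot\phi_j/(NV)$. For $N\ge V$ the ground state solves

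$$\text{minimize }\operatorname{Tr}H\rho\quad\text{subject to }\rho\succeq0,\ V\rho_{ii}=1. \tag{1}$$

This is the Max-Cut semidefinite program with a Gaussian cost. The minimum is concave in $H$, hence almost surely differentiable, so the minimizer $\rho_*$ is almost surely unique. Its rank $k$ is the number of spin components used by the ground state.

Hastings [1] predicted that $k\propto V^{2/5}$. His calculation of the log-probability of a given $k$ omits terms of order $k^2$, so it fixes neither the prefactor nor the width of the distribution. Numerical support followed [2,3]. The leading value of (1) was proved in [4], and a polynomial lower bound on the rank for random graphs in [5]. The strongest published result we know is due to Esfandiari and Hajiaghayi [6]. They treat general spectral edges, and for (1) they prove that

$$k/V^{2/5}\to\tfrac52\,(4/15\pi)^{2/5}\quad\text{in probability.}$$

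This confines $k$ to a window of width $o(V^{2/5})$.

Our central result narrows the window by a power of $V$. Let $k_V$ be a median of $k$, and let $k_V(E)$ be a median of $k$ conditional on the eigenvalues $E$ of $H$. Following the discussion of correlations in [1], let $k_{\rm eff}=1/\operatorname{Tr}\rho_*^2$ be the inverse mean square correlation between two spins.

**For every $\epsilon>0$ and $D>0$, and all large $V$, with probability at least $1-V^{-D}$,**

$$|k-k_V|\le V^{2/15+\epsilon}, \tag{2}$$

$$|k-k_V(E)|\le V^{1/15+\epsilon}, \tag{3}$$

$$|k_{\rm eff}-\operatorname{median}(k_{\rm eff})|\le V^{\epsilon}. \tag{4}$$

The proof does not use the theorem of [6], which supplies only the leading term of $k_V$. We do borrow three devices from that paper: dividing the spectrum of $H$ into ranges, correcting with the resolvent on the far range, and testing the constraint against clipped vectors. Following a solution along a deformation appears in [1], where it proves uniqueness. The moment form of the loop equation comes from [10].

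Section II sets up the self-consistency equation. Section III defines regular solutions, and section IV bounds their linear response. Section V shows that the solution is regular. Section VI bounds the level density near zero. Section VII proves (2)–(4), and section VIII discusses what remains open. An appendix contains the estimates on random rotations.

We end with notation. A vector $\xi$ on the sites is identified with a diagonal matrix. Its average is $\bar\xi$ and its root mean square is $|\xi|$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$, and $\|\cdot\|_2$ is the Euclidean norm. We write $\langle X,Y\rangle=\operatorname{Tr}XY$ and $(\mathcal DX)_i=VX_{ii}$, so that $|\langle\xi,X\rangle|\le|\xi|\,|\mathcal DX|$. A set $I$ of sites has projector $P_I$ and contains a fraction $p_I$ of the sites. Set

$$\delta=V^{-2/5},\qquad L=V^\epsilon,\qquad \Delta=L^3\delta .$$

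The sign $\lesssim$ allows powers of $\log V$, and $\vartheta$ denotes any positive quantity $\lesssim L^{-1/4}$. Exponents $C$ are absolute constants. We take $\epsilon$ so small that $L^CV^{-1/40}\le L^{-1}$ for every $C$ that occurs, and rescale $\epsilon$ at the end. "Overwhelming probability" means at least $1-V^{-D}$ for every $D$ and large $V$.

## II. Self-consistency and Linear Response

At inverse temperature $\beta$, the large $N$ equations are [1]

$$S=H+\lambda\succ0,\qquad\rho=\mu S^{-1},\qquad\mathcal D\rho=1,$$

where $\lambda$ is the Lagrange multiplier field and $\mu=1/(\beta V)$. We fix $\mu=V^{-10}$ and return to zero temperature in section VII.

Write $H=OEO^{\rm T}$, with $E_1\le\dots\le E_V$ and with $O$ Haar distributed on $SO(V)$, independent of $E$. The columns of $O$ are $u_a$. Let $E_a^0$ be the $a/V$ quantile of the semicircle on $[-2,2]$, so that $E^0_a+2\asymp(a/V)^{2/3}$. Call $E$ *rigid* if, for all $a$,

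$$|E_a-E_a^0|\le LV^{-2/3}\min(a,V+1-a)^{-1/3}.$$

This holds with overwhelming probability [7]. Through section V we fix a rigid $E$, and all estimates are uniform in it.

We embed the problem in a family with an explicit starting point. Let $f(y)=\frac12(y+\sqrt{y^2+4\mu})$. Put $\rho_0=f(-H-\lambda_0)$, with the scalar $\lambda_0$ chosen so that $\operatorname{Tr}\rho_0=1$. By rigidity, $\sum_a(x-2-E_a)_+\asymp Vx^{5/2}$ for $x\ge c\delta$. Hence $\lambda_0=2+O(\delta)$ and $\|\rho_0\|\le C\delta$. For $0\le t\le1$, consider

$$S=H_t+\lambda\succ0,\qquad \rho=\mu S^{-1},\qquad\mathcal D\rho=b, \tag{5}$$

where $H_t=H+(1-t)\rho_0$ and $b=t+(1-t)\mathcal D\rho_0$. At $t=0$ the solution is $\rho=\rho_0$, $\lambda=\lambda_0$. At $t=1$ we recover the physical problem. Always $\operatorname{Tr}\rho=1$. We write $d=\lambda-2$.

The solution is the unique minimizer of $\overline{b\lambda}-\mu\log\det(H_t+\lambda)$, and it is smooth in the data. Since $b_i\ge c\mu$ and $\lambda_ib_i=V\mu-V(H_t\rho)_{ii}$, we have $\|S\|\le V^C$. The Hessian of this function is at least $\mu\|S\|^{-2}$. So the solution and its first derivatives are bounded by $V^C$ for every $O$. At $t=1$ they are bounded by $(V+\|H\|)^C$ for arbitrary $H$. These *crude bounds* let us discard events of sufficiently small polynomial probability inside expectations.

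Let $S$ have eigenvalues $s_\alpha$ and eigenvectors $v_\alpha$, and put $\rho_\alpha=\mu/s_\alpha$. Greek subscripts refer to this basis. Perturb $H_t$ by $B$ and $b$ by $r$. The response satisfies

$$\dot S=B+\dot\lambda,\qquad\dot\rho_{\alpha\gamma}=-w_{\alpha\gamma}\dot S_{\alpha\gamma},\qquad\mathcal D\dot\rho=r,\qquad w_{\alpha\gamma}=\frac{\rho_\alpha+\rho_\gamma}{s_\alpha+s_\gamma}. \tag{6}$$

Define $Q(X)=\sum X_{\alpha\gamma}^2/w_{\alpha\gamma}$. Then

$$Q(\dot\rho)=\sum w_{\alpha\gamma}\dot S_{\alpha\gamma}^2=-\langle B,\dot\rho\rangle-\overline{r\dot\lambda}. \tag{7}$$

Termwise comparison gives, for symmetric $X$,

$$\operatorname{Tr}\rho X^2\le\|S\|\sum w_{\alpha\gamma}X_{\alpha\gamma}^2,\qquad\operatorname{Tr}SX^2\le\|\rho\|\,Q(X). \tag{8}$$

## III. Regular Solutions

Put $T=H+2+\Delta$, whose eigenvalues are comparable to $\Delta+(a/V)^{2/3}$. Let $P$ project onto the lowest $\lceil V^{19/40}\rceil$ eigenvectors of $H$. Then $T\ge cV^{-7/20}$ on the range of $P^\perp=1-P$. Let $P_1$ project onto $T\le L^{-28}$, and put $\Gamma=P_1^\perp T^{-1}$ and $\bar\Gamma=\operatorname{Tr}\Gamma/V$. Rigidity and the semicircle law give

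$$\bar\Gamma=1+O(L^{-14}),\qquad\operatorname{Tr}P_1T^{-1}\le CL^{-14}V,\qquad\operatorname{Tr}T^{-2}\asymp V\Delta^{-1/2}.$$

Appendix A shows that $O$ has the following properties with overwhelming probability. We then call $O$ *good*.

**(O1)** $|O_{ia}|\lesssim V^{-1/2}$, and $\|\mathcal DX-\operatorname{Tr}X\|\lesssim\|X\|_F$ for $X=\rho_0$ and $X=T^{-1}$.

**(O2)** For every $I$, $\ \|T^{-1/2}P_I\|^2\lesssim1+p_I/\Delta$ and $\|P_I(\Gamma-\bar\Gamma)P_I\|\lesssim L^{28}p_I^{1/2}$.

**(O3)** Every $\xi$ with $\bar\xi=0$ and $\|\xi\|\le1$ equals $\xi'+T^{1/2}\Phi T^{1/2}$, for symmetric matrices with

$$\|\xi'\|_F\lesssim1,\quad\|\Phi\|\lesssim\Delta^{-1/2},\quad\|P_1\Phi P_1\|\lesssim L^{-7}\Delta^{-1/2},\quad\|\Phi\|_F\lesssim V^{1/2}.$$

**(O4)** Let $X$ be $\xi_1\Gamma\xi_2$ or $\xi_1\Gamma\xi_2\Gamma\xi_3$, with arbitrary $\|\xi_j\|\le1$. Let $c_X$ be the Haar average of $u_1^{\rm T}Xu_1$ with the $\xi_j$ held fixed. For every $Z=PZP$,

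$$|\langle X,Z\rangle-c_X\operatorname{Tr}Z|\le L^C\big(\|Z\|_F+V^{-1/4}\|Z\|_1\big).$$

**(O5)** For every symmetric $Z=PZP$ with $\|Z\|_F\le1$ there is a $\xi$ with $\bar\xi=0$, $\|\xi\|\le2L^{1/2}$ and $2\langle\xi,Z\rangle-2|\xi|^2\ge\|Z\|_F^2-C/L$.

The appendix also shows that

$$c_{\xi_1\Gamma\xi_2}=\bar\Gamma(\overline{\xi_1\xi_2}-\bar\xi_1\bar\xi_2)+O(\|\xi_1\|\|\xi_2\|/V),\qquad c_{\xi\Gamma P_I\Gamma\xi}\le CL^{56}p_I|\xi|^2\ \text{ if }P_I\xi=0. \tag{9}$$

Put $R=(S+\Delta)^{-1}$, and let $e_i$ be the site basis. Let $\Psi$ be the largest of the norms of

$$F_{1,i}=\frac{d_i}{L\sqrt\delta},\quad F_2=L^{1/4}O^{\rm T}T^{-1/2}d\,T^{-1/2}O,\quad F_3=\frac{O^{\rm T}P\rho PO}{L\delta},\quad F_{4,i}=\frac{\Delta^{1/4}\|Re_i\|_2}{L}.$$

A solution is *regular* if $O$ is good and $\Psi\le1$. In this section and the next we assume regularity.

Since $S+\Delta=T+d+(1-t)\rho_0$, we have

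$$(1-\vartheta)T\preceq S+\Delta\preceq(1+\vartheta)T,\qquad\|S\|\le C,\qquad\|\rho\|\le2L\delta. \tag{10}$$

The last bound follows from $\|\rho\|\le\|P\rho P\|+\|P^\perp\rho^{1/2}\|^2$ and $\|P^\perp\rho^{1/2}\|^2\le CV^{7/20}(\mu+\Delta\|\rho\|)$.

Call a level $\alpha$ *inner* if $s_\alpha\le L\Delta$, and *outer* otherwise. Let $\Pi$ project onto the inner levels. From (10) and $F_4$,

$$K:=\operatorname{Tr}\Pi\le CL^6/\delta,\quad\|T^{1/2}\Pi\|^2\le CL\Delta,\quad\|P^\perp\Pi\|\le L^CV^{-1/40},\quad\Pi_{ii}\le L^C\delta^{3/2}. \tag{11}$$

Next we show the energy estimate

$$\langle H+2+\delta,\rho\rangle+|d|^2+|\bar d|\lesssim\delta. \tag{12}$$

Let $J=(b/\mathcal D\rho_0)^{1/2}$. By (O1), $\|J-1\|+\|b-1\|\lesssim\sqrt\delta$. The matrix $J\rho_0J$ has the same diagonal as $\rho$, while $\langle S,J\rho_0J\rangle\ge0$ and $\langle S,\rho\rangle=V\mu$. With $W=H_t+2+\delta\succeq0$, this gives

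$$\langle W,\rho\rangle\le V\mu+\langle W,J\rho_0J\rangle\le V\mu+2\langle W,\rho_0\rangle+C\|J-1\|^2\lesssim\delta .$$

Since $d=S-W+\delta$, we get $\overline{bd^2}=\|d\rho^{1/2}\|_F^2\lesssim\delta$ and $|\overline{bd}|\lesssim\delta$. Equation (12) follows.

In particular $\operatorname{Tr}P^\perp\rho\lesssim V^{-1/20}$, so $\|\rho-P\rho P\|_1\lesssim V^{-1/40}$. For the products $X$ in (O4), with factors of norm at most $L^C$, we obtain

$$\langle X,\rho\rangle=c_X+O(L^CV^{-1/40}). \tag{13}$$

## IV. Stiffness of the Length Constraint

A change of $\rho$ on the inner levels violates the length constraint and must be repaired using outer levels. We show that the repair is costly, and deduce a bound on the linear response.

Call a pair $(\alpha,\gamma)$ inner if both levels are inner, and outer otherwise. Let $Q_o$ be the part of $Q$ coming from outer pairs, and put $M(\xi)=\sum_{\rm outer}w_{\alpha\gamma}\xi_{\alpha\gamma}^2$.

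### A. Outer Sector

We prove that

$$M(\xi)\le(2+\vartheta)|\xi|^2+\vartheta\qquad\text{if }\bar\xi=0,\ \|\xi\|\le2L^{1/2}, \tag{14}$$

$$M(\xi)\ge(2-\vartheta)|\xi-\bar\xi|^2\qquad\text{for all }\xi,\text{ if }t=1. \tag{15}$$

On outer pairs, $s_\alpha+s_\gamma\ge(s_\gamma+\Delta)/(1+L^{-1})$. By (10), $M(\xi)\le(2+\vartheta)\operatorname{Tr}\rho\,\xi T^{-1}\xi$. Split $T^{-1}=\Gamma+P_1T^{-1}$. By (9) and (13), the first part gives $\bar\Gamma|\xi|^2+O(\vartheta)$. For the second part, use (O3), write $\rho^{1/2}=P\rho^{1/2}+P^\perp\rho^{1/2}$, and apply (12):

$$\|P_1T^{-1/2}\xi\rho^{1/2}\|_F\lesssim\frac{L^{1/2}}{\Delta^{1/2}}\Big(\|\rho\|^{1/2}+L^{-7}\langle T,\rho\rangle^{1/2}+\langle P^\perp T,\rho\rangle^{1/2}\Big)\lesssim L^{-1/2}.$$

This proves (14).

For (15), keep only the pairs with exactly one inner level. They do not see $\bar\xi$, so assume $\bar\xi=0$ and $|\xi|=1$. Then

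$$M(\xi)\ge2\operatorname{Tr}\Pi\rho\,\xi R_1\xi,\qquad R_1=\Pi^\perp(S+L\Delta)^{-1}.$$

For any $x$, put $y=\Pi^\perp\Gamma x$. Then $x^{\rm T}R_1x\ge2x^{\rm T}y-y^{\rm T}(S+L\Delta)y$. Since $\|\Pi\Gamma\|+\|d\|\le L^C\sqrt\delta$, this gives $R_1\succeq\Gamma-L^C\sqrt\delta$. Also $\|\Pi^\perp\rho\|\le\mu/\Delta$ and $\operatorname{Tr}\rho\xi^2=1$. It therefore suffices to show that $\operatorname{Tr}\rho\,\xi(\Gamma-\bar\Gamma)\xi=O(\vartheta)$.

Let $I$ be the set where $|\xi_i|>L^{29}$, so that $p_I\le L^{-58}$. Write $\xi_2=P_I\xi$ and $\xi_1=\xi-\xi_2$. The term quadratic in $\xi_1$ is $O(\vartheta)$ by (9), (13) and $|\bar\xi_1|\le L^{-29}$. The term quadratic in $\xi_2$ is $O(\vartheta)$ by (O2). The cross term is at most $2(\operatorname{Tr}\rho\,\xi_1\Gamma P_I\Gamma\xi_1)^{1/2}$, which is $O(\vartheta)$ by (9) and (13). This proves (15).

### B. Inner Sector

For symmetric $X$ and $Z=\Pi X\Pi$ we prove that

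$$\|Z\|_F^2\le C\big(Q_o(X)+|\mathcal DX|^2\big),\qquad\|Z\|_F^2\le(1+\vartheta)Q_o(X)\ \text{ if }\mathcal DX=0. \tag{16}$$

Normalize $\|Z\|_F=1$, so that $\|Z\|_1\le\sqrt K$. Choose $\xi$ for $PZP$ by (O5). We first claim that

$$\langle\xi,Z-PZP\rangle=O(\vartheta+|\operatorname{Tr}Z|). \tag{17}$$

Split $Z-PZP$ into three parts.

The first is $Z_1=P_1ZP_1-PZP$. By (11), $\|Z_1\|_F\le L^CV^{-1/40}$ and $\|T^{1/2}Z_1T^{1/2}\|_1\le CL\Delta\sqrt K$. So (O3) gives

$$|\langle\xi,Z_1\rangle|\lesssim L^CV^{-1/40}+L^{1/2}\cdot L^{-7}\Delta^{-1/2}\cdot L\Delta\sqrt K\lesssim L^{-1}.$$

The second is $P_1^\perp ZP_1^\perp$. Its trace norm is at most $\sqrt K\|P_1^\perp\Pi\|^2\le L^C\sqrt\delta$.

The third is $P_1^\perp ZP_1$ together with its transpose. Applying $\Gamma$ to $T\Pi=(S+\Delta-(1-t)\rho_0-d)\Pi$ gives $P_1^\perp\Pi=-\Gamma d\,\Pi+O(L^C\delta)$ in operator norm. Now $\|\xi\Gamma d\|\le L^C\sqrt\delta$ and $\|Z-PZP\|_1\le L^C\delta^{-1/2}V^{-1/40}$. Hence, using (O4) in the last step,

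$$\langle\xi,P_1^\perp ZP_1\rangle=-\langle\xi\Gamma d,PZP\rangle+O(\vartheta)=-c_{\xi\Gamma d}\operatorname{Tr}Z+O(\vartheta).$$

Since $|c_{\xi\Gamma d}|\le1$, this proves (17).

On outer levels $w_{\alpha\alpha}\le\mu/\Delta^2$, so $|\operatorname{Tr}Z|\le|\mathcal DX|+V^{-4}Q_o(X)^{1/2}$. The Cauchy–Schwarz inequality gives $\langle\xi,Z\rangle\le|\xi||\mathcal DX|+(Q_o(X)M(\xi))^{1/2}$. Combining these with (O5) and (17),

$$1-\vartheta+2|\xi|^2\le2\big(Q_o(X)M(\xi)\big)^{1/2}+(2|\xi|+C)|\mathcal DX|+CV^{-4}Q_o(X)^{1/2}.$$

Insert (14) and use $2\sqrt{xy}\le cx+y/c$ to absorb the terms in $|\xi|$ on the left. Taking $c=1+\vartheta$ gives the second inequality in (16), and $c=4$ gives the first.

### C. Response

For $B=B'+B'^{\rm T}$, the solution of (6) obeys

$$\|\dot\rho\|_F^2+|\dot\lambda|^2\le C\sigma^2,\qquad\sigma^2:=\Delta\|T^{-1/2}B'\|_F^2+|r|^2. \tag{18}$$

In particular, the left side is at most $C(\|B\|_F^2+|r|^2)$.

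To prove this, write $Q=Q(\dot\rho)$. Since $w\le1$ on outer pairs, (16) gives $\|\dot\rho\|_F^2\le C(Q+\sigma^2)$. Then (8) and (10) give

$$\|T^{1/2}\dot\rho\|_F^2\le C\Delta(Q+\sigma^2),\qquad|\dot\lambda|^2\le2\operatorname{Tr}\rho\dot\lambda^2\le C(Q+\|\rho\|\|B\|_F^2)\le C(Q+\sigma^2).$$

So (7) yields $Q\le C\sigma(Q+\sigma^2)^{1/2}$, and (18) follows.

Now rotate $O\to e^{sA}O$, with $A$ antisymmetric, and put $\rho'=\dot\rho-[A,\rho]$. The derivative of $O^{\rm T}\rho O$ is $O^{\rm T}\rho'O$. The pair $(\rho',\dot\lambda)$ solves (6) with

$$B=[d,A],\qquad r=\mathcal D[A,(1-t)\rho_0-\rho].$$

Since $\|\rho e_i\|_2^2\le\|\rho\|\rho_{ii}$, and likewise for $\rho_0$, we have $|r|^2\le CL\delta\|A\|_F^2$. Take $B'=dA$. Integrating (O2) over the level sets of $d^2$ gives

$$\Delta\|T^{-1/2}d^2T^{-1/2}\|\lesssim|d|^2+\Delta\|d\|^2\lesssim\delta.$$

Therefore

$$\|\rho'\|_F^2+|\dot\lambda|^2\lesssim L\delta\,\|A\|_F^2 . \tag{19}$$

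## V. Regularity via Deformation

We show that, for every rigid $E$, the solution at $t=1$ is regular with overwhelming probability.

For a Lipschitz function $F(O)$ with values in symmetric matrices of size at most $V$, put $\Sigma(F)=V^{-1}\sum_A(\partial_AF)^2$. The sum runs over an orthonormal basis of antisymmetric matrices. The inequality of Huang and Tropp [9] on $SO(V)$ gives, for integers $q\ge1$,

$$\mathbb E\|F-\mathbb EF\|^{2q}\le V(Cq)^{2q}\,\mathbb E\|\Sigma(F)\|^q . \tag{20}$$

We also use $\sum_AAXA^{\rm T}\preceq\frac12\operatorname{Tr}X$ for $X\succeq0$. For symmetric $J$ it implies

$$V^{-1}\sum_A(J[\xi,A]J)^2\preceq C\|\xi\|^2\|J\|^2\,V^{-1}\operatorname{Tr}J^2. \tag{21}$$

**Gradients.** At a regular solution, each function defining $\Psi$ has $\|\Sigma(F)\|\lesssim L^{-1/2}$. We check the four cases.

For $F_1$, equation (19) gives $\Sigma\lesssim L^{-1}$.

For $F_2$, the derivative of $O^{\rm T}dO$ is $O^{\rm T}([d,A]+\dot\lambda)O$. By (21), the commutator contributes $\lesssim L^{1/2}\|d\|^2/\Delta\le L^{-1/2}$. By (19), the matrix $V^{-1}\sum_A\dot\lambda_i\dot\lambda_j$ has norm $\lesssim L\delta$. So $\dot\lambda$ contributes $\lesssim L^{3/2}\delta\,\Delta^{-1}\max_i(T^{-1})_{ii}\lesssim L^{-3/2}$.

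For $F_3$, apply (19) to each of the $\operatorname{Tr}P$ components of $P\rho'Px$, for a unit vector $x$. This gives $\|\Sigma\|\lesssim\operatorname{Tr}P/(VL\delta)\le V^{-1/8}$.

For $F_4$, use $\dot R=[A,R]-R([d,A]+\dot\lambda)R$. For $\|A\|_F=1$, the derivative of $\|Re_i\|_2$ is at most

$$\Delta^{-1}+2\Delta^{-1}\|d\|\,\|Re_i\|_2+\sqrt V\,|\dot\lambda|\max_j\|Re_j\|_2^2 .$$

Hence $\Sigma\le L^CV^{-1/5}$.

**Means.** Suppose that $\mathbb P(\Psi>1/2)\le V^{-D}$ at a given $t$, with $D$ large enough for the crude bounds. We show that $\|\mathbb EF\|\lesssim L^{-1}$ in each case.

For $F_1$ and $F_4$, this follows from permutation symmetry of the sites, together with (12) and $\operatorname{Tr}R^2\le CV\Delta^{-1/2}$.

The means of $F_2$ and $F_3$ are diagonal, because the columns of $O$ can change sign in pairs. Write $X_{ab}=u_a^{\rm T}Xu_b$. It suffices to prove that

$$\mathbb E\rho_{aa}+|\mathbb Ed_{aa}|\lesssim\delta\quad\text{for all }a. \tag{22}$$

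The rotation generated by $A=u_au_b^{\rm T}-u_bu_a^{\rm T}$ preserves Haar measure. Differentiating $\mathbb E\rho_{ab}$ and $\mathbb Ed_{ab}$ along it gives

$$\mathbb E(\rho_{bb}-\rho_{aa})=\mathbb E\dot\rho_{ab},\qquad\mathbb E(d_{bb}-d_{aa})=\mathbb E\dot\lambda_{ab}.$$

Here the response is to $B=[A,H_t]$ and $r=(1-t)\mathcal D[A,\rho_0]$. By (O1) and (18), both right sides are $\lesssim|E_a-E_b|+V^{-1}$.

Average over a block of $n=\lceil1/\delta\rceil$ consecutive indices $b$ containing $a$. On this block, $|E_a-E_b|\le C\delta$. The average of $\rho_{bb}$ is at most $\delta$. If $P'$ projects onto the block, the average of $d_{bb}$ differs from $\bar d$ by at most $|d|\,|\mathcal DP'-n|/n$. Since $\mathbb E|\mathcal DP'-n|^2\le2n$, equation (12) gives (22).

**Continuation.** Let $h$ be a Lipschitz cutoff equal to 1 on $[0,3/4]$ and to 0 on $[1,\infty)$. Almost everywhere, $\Sigma(\Psi)\le\max_F\|\Sigma(F)\|$. Thus $\|\Sigma(h(\Psi)F)\|\lesssim L^{-1/2}$ for every good $O$, and the crude bounds cover the remaining $O$. Under the hypothesis above, $h(\Psi)F$ has mean of norm $\lesssim L^{-1}$. Equation (20), with $q$ large, then gives

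$$\mathbb P(1/4<\Psi\le3/4)\le V^{-D'}\quad\text{for every }D'.$$

At $t=0$, (O1) gives $\Psi\lesssim L^{-1}$ for good $O$. Increase $t$ in steps of size $V^{-C}$, so that $\Psi$ changes by at most $1/4$ in each step. Then $\mathbb P(\Psi>1/2)$ grows by at most $V^{-D'}$ per step. For $D'$ large, the hypothesis persists up to $t=1$. Since $D$ can be arbitrarily large, the claim follows.

## VI. Level Density Near Zero Energy

From now on $t=1$, and $E$ is random again. Following Minty's parametrization of monotone operators [11], combine $\rho$ and $S$ into $Y=\rho-S$. Its eigenvalues are $y_\alpha=\rho_\alpha-s_\alpha$. We prove that, for each $V^{-4/5}\le\eta\le2L\Delta$, with overwhelming probability,

$$\mathcal N(\eta):=\#\{\alpha:|y_\alpha|\le\eta\}\le L^CV^{4/5}\eta . \tag{23}$$

### A. Loop Equation

Let $G=(Y-i\eta)^{-1}$, with eigenvalues $g_\alpha$. Put

$$m=\operatorname{Tr}G/V,\qquad u=m+1,\qquad \Lambda=V^{-1}\sum_{\rm inner}|g_\alpha|.$$

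Since $1/(V\eta)\le\sqrt\delta$,

$$\|G\|_F^2=V\operatorname{Im}m/\eta\le V^2\sqrt\delta\,|u|. \tag{24}$$

Let $e$ run over the orthonormal basis of symmetric matrices proportional to $v_\alpha v_\gamma^{\rm T}+v_\gamma v_\alpha^{\rm T}$, with $\alpha\le\gamma$. For the response to $B=e$, $r=0$, put $j_e=-\langle e,\dot Y\rangle$.

Take the trace of $(\rho-H-2-d-i\eta)G=1$ and multiply by $U=u^{q-1}\bar u^{q+1}$, where the bar here is complex conjugation. Integrate by parts in $H$, whose orthonormal coordinates have variance $2/V$. The result is

$$\mathbb E|u|^{2q+2}=\mathbb E[\mathcal EU]-2V^{-2}\,\mathbb E\,\partial_GU, \tag{25}$$

$$\mathcal E=-i\eta m+\frac{\operatorname{Tr}(\rho-d)G}{V}-\frac{\operatorname{Tr}G^2}{V^2}-\frac2{V^2}\sum_eg_\alpha g_\gamma(j_e-1).$$

Here $\partial_G$ is the derivative with respect to $H$ in the direction $G$, extended complex linearly. We will show that, at regular solutions,

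$$|\mathcal E|\le\vartheta\Lambda^2+L^C\big(\delta+\sqrt\delta\,|u|+\sqrt\delta\,\Lambda\big),\qquad V^{-2}|\partial_Gu|+V^{-2}|\partial_G\bar u|\le L^C(\sqrt\delta\,|u|)^{3/2}. \tag{26}$$

These bounds imply (23). Let $x$ be the supremum of the $L^{2q+2}$ norm of $u$ over the stated range of $\eta$. A dyadic decomposition gives $\Lambda\le C\sum_l\operatorname{Im}m(2^l\eta)$, summed over $l\ge0$ with $2^l\eta\le2L\Delta$. So $\Lambda$ has norm $\lesssim x$. By (25), (26) and Hölder's inequality,

$$x^2\le\vartheta x^2+C_qL^C(\delta+\sqrt\delta\,x).$$

Thus $x\le C_qL^C\sqrt\delta$. Markov's inequality and $\mathcal N(\eta)\le2V\eta\operatorname{Im}m$ give (23).

### B. Spread of the Inner Levels

For $Z=\Pi Z\Pi\succeq0$ we need the bound

$$|\mathcal DZ|^2\le(\operatorname{Tr}Z)^2+L^C\|Z\|_F\operatorname{Tr}Z. \tag{27}$$

Put $z_i=VZ_{ii}-\operatorname{Tr}Z$, so that $|\mathcal DZ|^2=(\operatorname{Tr}Z)^2+\sum_iZ_{ii}z_i$. Applying (O3) to the centered signs of $z$, and using (11), gives $V^{-1}\sum|z_i|\le L^C\|Z\|_F$. This controls the sites outside $I=\{i:VZ_{ii}>L^2\operatorname{Tr}Z\}$. On $I$, (O2) gives

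$$L^2p_I\operatorname{Tr}Z\le\sum_{i\in I}Z_{ii}\lesssim L(\Delta+p_I)\operatorname{Tr}Z.$$

Hence $\sum_IZ_{ii}\lesssim L\Delta\operatorname{Tr}Z$. Finally, $z_i\le V\Pi_{ii}\|Z\|\le L^C\|Z\|/\delta$. This proves (27).

### C. Error Terms

We now prove (26).

**Inner pairs.** The response $\dot\rho$ minimizes $\frac12Q(X)+\langle e,X\rangle$ subject to $\mathcal DX=0$. Write $w_e=w_{\alpha\gamma}$ and define

$$\theta_e=\min\{Q(X)-1/w_e:\ \mathcal DX=0,\ \langle e,X\rangle=1\}.$$

Then $\langle e,\dot\rho\rangle=-w_e/(1+\theta_ew_e)$, and by (6),

$$j_e=\frac{1+w_e}{1+\theta_ew_e}.$$

For an inner pair, (16) gives $\theta_e\ge1-\vartheta$, and so $|j_e-1|\le C\min(1,|\theta_e-1|)$.

For an inner pair with $\alpha\ne\gamma$, repair $\mathcal De$ using outer pairs only. Quadratic duality, $\operatorname{Tr}e=0$ and (15) give

$$\theta_e\le\sup_\xi\big(2\langle\xi,e\rangle-M(\xi)\big)\le(1+\vartheta)\,V\sum_iv_{\alpha,i}^2v_{\gamma,i}^2 .$$

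Use $|\theta_e-1|\le\theta_e-1+\vartheta$, and sum with weights $|g_\alpha g_\gamma|$. With $Z=\Pi(G^*G)^{1/2}$, equation (27) gives

$$\sum_{\rm inner}|g_\alpha g_\gamma|\,|j_e-1|\le\vartheta(\operatorname{Tr}Z)^2+L^C\|Z\|_F\operatorname{Tr}Z .$$

The pairs $\alpha=\gamma$ contribute only $C\|Z\|_F^2$ and are included. By (24), the right side is at most $V^2(\vartheta\Lambda^2+L^C\sqrt\delta\,|u|)$.

**Outer pairs.** We have $j_e-1=\langle e,\dot\lambda\rangle-\langle e,\dot\rho\rangle$ and $|\langle e,\dot\rho\rangle|\le w_e$. From $\langle\dot\lambda,\dot\rho\rangle=0$ and (8),

$$c|\dot\lambda|^2\le\sum w\dot\lambda^2=-w_e\langle e,\dot\lambda\rangle.$$

Hence $|j_e-1|\le Cw_e(1+|\mathcal De|^2)$.

Pairs with two outer levels are negligible, since there $w_e\le\mu/\Delta^2$. For $\alpha$ inner and $\gamma$ outer, use $\rho_\alpha|g_\alpha|\le2$ and $|g_\gamma|\le2/s_\gamma$. By (11), $\sum_{\alpha\ \rm inner}(1+|\mathcal De|^2)\le L^C/\delta$. The total is at most $L^C\delta^{-1}\operatorname{Tr}R^2\le L^CV^2\delta$.

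**The remaining terms of $\mathcal E$.** We have $|\operatorname{Tr}\rho G|\le CK$ and $\eta|m|\le2L\Delta(1+|u|)$. Equation (24) bounds $\operatorname{Tr}G^2$.

For $\operatorname{Tr}dG$, note that $|d_{\alpha\alpha}|\le C(s_\alpha+\Delta)$ by $F_2$ and (10). On outer levels, $|g_\alpha+(s_\alpha+\Delta)^{-1}|\le CL\Delta(s_\alpha+\Delta)^{-2}$. Therefore

$$|\operatorname{Tr}d(G+R)|\le CL\Delta(V\Lambda+\operatorname{Tr}R).$$

With $X=T^{-1/2}d\,T^{-1/2}$ we have $\operatorname{Tr}dR=\operatorname{Tr}X(1+X)^{-1}$, so $|\operatorname{Tr}dR|\le|\operatorname{Tr}X|+2\|X\|_F^2$. By (O1) and (12), $|\operatorname{Tr}X|\lesssim V\delta$. By (O3) applied to $d-\bar d$, $\|X\|_F^2\le L^CV\delta$. This completes the first bound in (26).

**The derivative.** The derivative of $m$ is $-V^{-1}\langle G^2,\dot\rho-B-\dot\lambda\rangle$. Take $B=\operatorname{Re}G$ or $B=\operatorname{Im}G$. By (18), the derivative is at most

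$$CV^{-1}\|G\|_F\big(\|G\|_F^2+|\mathcal D(G^*G)|\big).$$

The inner part of $\mathcal D(G^*G)$ is at most $L^C\|G\|_F^2$, by (27). The outer part is at most $C|\mathcal DR^2|\le CL^2V\Delta^{-1/2}$, by $F_4$. This too is at most $L^C\|G\|_F^2$, because $\|G\|_F^2\ge cL^{-2}\operatorname{Tr}R^2$. Equation (24) now gives the second bound in (26).

## VII. Fluctuations in the Number of Components

First we pass to zero temperature. By semidefinite duality there is $S_*=H+\lambda_*\succeq0$ with $S_*\rho_*=0$. Since $S-S_*$ is diagonal and $\rho-\rho_*$ has zero diagonal,

$$\langle S,\rho_*\rangle+\langle S_*,\rho\rangle=V\mu.$$

At a regular solution, it follows that $|\lambda-\lambda_*|^2=\operatorname{Tr}S\rho_*S\le CV\mu$. It also follows that $\rho_*-\rho$ is within $CV^{-4}$, in Frobenius norm, of $Z=\Pi(\rho_*-\rho)\Pi$. Hence $|\mathcal DZ|\le CV^{-7/2}$. Applying (16) with $X=Z$, we obtain

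$$\|S-S_*\|+\|\rho-\rho_*\|_F\le V^{-3}. \tag{28}$$

Order the $\rho_\alpha$ decreasingly and put $\tau_j=(\sum_{\alpha>j}\rho_\alpha^2)^{1/2}$. This is the Frobenius distance from $\rho$ to the matrices of rank at most $j$. By (28),

$$k\le j\ \Longrightarrow\ \tau_j\le V^{-3}. \tag{29}$$

Also $k\le\dim\ker S_*\le\#\{s_\alpha\le\eta\}$. A level with $s_\alpha\le\eta$ has either $\rho_\alpha\ge\eta$ or $|y_\alpha|\le\eta$. So, for every $j$,

$$k\le j+\tau_j^2/\eta^2+\mathcal N(\eta). \tag{30}$$

Each $\tau_j$ is orthogonally invariant and 1-Lipschitz in $\rho$. Let $c_j(E)$ be its average over $O$. For rigid $E$, section V and equations (19) and (20) give, with overwhelming probability and for all $j$,

$$|\tau_j-c_j(E)|\le L^2V^{-7/10}. \tag{31}$$

The rigid spectra form a convex set. Integrate (18) along the segment from $E$ to $E^0$, applying section V at each point of it. This gives

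$$|c_j(E)-c_j(E^0)|^2\le C\sum_a\frac{\Delta\,(E_a-E^0_a)^2}{\Delta+(a/V)^{2/3}}+V^{-10}\le L^CV^{-6/5}. \tag{32}$$

Thus, with overwhelming probability, $|\tau_j-c_j|\le\omega$ for all $j$, for either of the choices

$$c_j=c_j(E^0),\ \ \omega=L^CV^{-3/5},\qquad\text{or}\qquad c_j=c_j(E),\ \ \omega=L^2V^{-7/10}.$$

Let $j_*$ be the least $j$ with $c_j\le2\omega$. Then $\tau_j>\omega$ for $j<j_*$, and $\tau_{j_*}\le3\omega$. Equations (23), (29) and (30) give

$$j_*\le k\le j_*+9\omega^2/\eta^2+L^CV^{4/5}\eta .$$

For the first choice, $j_*$ is deterministic, and $\eta=V^{-2/3}$ gives a window of width $L^CV^{2/15}$. The median lies in this window, which proves (2).

For the second choice, $j_*$ depends only on $E$, and $\eta=V^{-11/15}$ gives width $L^CV^{1/15}$. By Markov's inequality, the conditional median lies in this window with overwhelming probability over $E$. This proves (3).

Finally, $\tau_0=\|\rho\|_F\ge\operatorname{Tr}\Pi\rho/\sqrt K\ge L^{-C}V^{-1/5}$. By (28), (31) and (32), $\|\rho_*\|_F$ is within $L^CV^{-3/5}$ of $c_0(E^0)$. Hence $k_{\rm eff}=\|\rho_*\|_F^{-2}$ is within $L^C$ of $c_0(E^0)^{-2}$. This proves (4).

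## VIII. Discussion of Results and Conclusion

Equation (2) bounds the variance of $k$ by $V^{4/15+\epsilon}$, while its mean is of order $V^{2/5}$. The distribution is therefore much narrower than a Poisson distribution with the same mean.

Two other quantities considered in [1] are controlled along the way. By section V and (28), every Lagrange multiplier of the ground state lies within $V^{-1/5+\epsilon}$ of 2. This matches, up to $V^\epsilon$, the scale $k^{-1/2}$ predicted there for a typical site. Also, by (23) and (28), the eigenvalues of $\rho_*$ do not pile up near zero. At most $V^{4/5+\epsilon}\eta$ of them lie in $(0,\eta)$, for $V^{-4/5}\le\eta\le\delta$.

We do not claim that the exponents $2/15$ and $1/15$ are optimal. They arise because the spectrum of $\rho$ is controlled only in Euclidean norm. Equation (25) is close to the loop equation of a Gaussian orthogonal matrix, and $k$ is close to the number of positive eigenvalues of $Y$. This suggests fluctuations of order $\sqrt{\log V}$, which we have not proved. Nor have we determined $k_V$ beyond the leading term found in [6].

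## Appendix A: Estimates on Random Rotations

We use concentration on $SO(V)$ [8]. A function that is $\ell$-Lipschitz in the Frobenius norm deviates from its mean by more than $s\ell$ with probability at most $Ce^{-cVs^2}$. Applying this to distance functions gives the following consequence.

**(∗)** Given $e^{CV\log V}$ sets of Haar measure at least $1/2$, with overwhelming probability $O$ is within distance $C'\sqrt{\log V}$ of every one of them.

**(O1).** Each row of $O$ is a normalized Gaussian vector. The claims follow from the standard tail bounds for Gaussian coordinates and Gaussian quadratic forms.

**(O2).** Fix a unit vector $x$. The function $\|T^{-1/2}x\|_2$ has mean at most $C$ and is $C\Delta^{-1/2}$-Lipschitz. The function $x^{\rm T}(\Gamma-\bar\Gamma)x$ has mean zero and is $CL^{28}$-Lipschitz. For sets of $n$ sites, the choices of $I$ and of a point in a $1/4$-net of unit vectors supported on $I$ number at most $e^{Cn\log V}$. Take $s=\sqrt{n/V}\log V$ and use a union bound.

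**(O3).** Fix $\xi$, and work in the eigenbasis of $H$, where it becomes $O^{\rm T}\xi O$. This matrix has mean zero, and its entries have variance $O(1/V)$. Apply (20) and (21) with $q=\lceil\log V\rceil$, once for $J=T^{-1/2}$ and once for $J=P_1T^{-1/2}$. Use Markov's inequality for the Frobenius norm. On a set of measure at least $1/2$, the three bounds on $\Phi$ then hold with $\xi'=0$.

Apply (∗) to these sets, with $\xi$ in a net of mesh $1/V$. The map $O\mapsto O^{\rm T}\xi O$ is 2-Lipschitz. So the change on moving to the nearby rotation can be placed in $\xi'$, and so can the error of the net.

**(O4).** For fixed $\xi_j$, the matrix $O^{\rm T}XO$ is $L^C$-Lipschitz. Since $\Gamma P=0$, signed permutations of the first $\operatorname{Tr}P$ columns show that the mean of its $P$ block is $c_X$ times the identity. Use concentration and a $1/4$-net in this block. With probability at least $1/2$, the block is within $L^CV^{-1/4}$ of its mean in operator norm. Now apply (∗) as before. This adds an error of Frobenius norm at most $L^C$.

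**(O5).** For fixed $O^{\rm T}ZO$, let $\Xi(O)$ be the maximum of $2\langle\xi,Z\rangle-2|\xi|^2$ over the allowed $\xi$. It is $CL^{1/2}$-Lipschitz. Put $z_i=VZ_{ii}-\operatorname{Tr}Z$. Moments on the sphere give

$$\mathbb Ez_i^2=\frac{2V}{V+2}\Big(\|Z\|_F^2-\frac{(\operatorname{Tr}Z)^2}V\Big),\qquad\mathbb Ez_i^4\le C.$$

Choose $\xi$ by clipping $z/2$ at $\pm L^{1/2}$ and subtracting the average. Then $\Xi\ge\overline{z^2}/2-\overline{z^4}/(8L)$, so $\mathbb E\,\Xi\ge\|Z\|_F^2-C/L$. A deviation of $1/L$ has probability at most $Ce^{-cV/L^3}$. A net of mesh $V^{-2}$ for $Z$ has only $\exp(CV^{19/20}\log V)$ points, so a union bound applies.

**Equation (9).** Condition on $u_1$. The mean of $\Gamma$ is then $(1-u_1u_1^{\rm T})\operatorname{Tr}\Gamma/(V-1)$, which gives the first formula.

For the second, let $x$ be the part of $\xi u_1$ orthogonal to $u_1$. Then $\Gamma\xi u_1=\Gamma x$ is a multiple of $x$ plus a vector that is isotropic in the orthogonal complement of $u_1$ and $x$. Each part has norm at most $L^{28}\|x\|_2$. Since $P_I\xi=0$, we have $\|P_Ix\|_2\le\|\xi u_1\|_2\|P_Iu_1\|_2$. Averaging over $u_1$ gives $\mathbb E\|P_I\Gamma\xi u_1\|_2^2\le CL^{56}p_I|\xi|^2$.
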